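\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ackermann}{\textsc{Ackermann}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Language Inclusion for Boundedly-Ambiguous\\
Vector Addition Systems by Counting Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerwi\'nski and Hofman proved that the language of a $k$-ambiguous Vector
Addition System with States (VASS) with an upward-closed acceptance condition
can be complemented in elementary time, the result being a VASS with a
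downward-closed acceptance condition. It follows that inclusion in such a
language is in \ackermann. We give a short proof of both theorems. The accepting
runs lie in a regular set of candidates with at most $k$ members over each
word. A word is therefore rejected exactly when, for some $j \le k$, it has at
least $j$ failing candidates and at most $j$ candidates altogether. This
observation replaces the monoid lookahead and the simulation of branching runs
in the original argument. The proof of the complementation theorem is
self-contained.
\end{abstract}

\section{Introduction}

Vector Addition Systems with States (VASS) are finite automata with counters
that can be increased and decreased, but can neither become negative nor be
tested for zero. Like Petri nets, they are a standard model of concurrency.
Their reachability problem is \ackermann-complete~\cite{LS19,CO21,Ler21}, while
most ways of comparing two VASS lead to undecidable problems. Language
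equivalence was shown undecidable by Araki and Kasami~\cite{AK76} for acceptance
by configuration, by Jan\v{c}ar~\cite{Jan95} for acceptance by states, and by
Hofman, Mayr and Totzke~\cite{HMT13} for systems with a single counter.

Decidability can be recovered by limiting nondeterminism. A system is
\emph{$k$-ambiguous} if no word has more than $k$ accepting runs, and
\emph{unambiguous} if this holds for $k=1$. For finite automata of fixed
ambiguity, inclusion is decidable in polynomial time~\cite{SH85}. For
unambiguous VASS accepting by states, universality is
\textsc{ExpSpace}-complete~\cite{CFH20}. Czerwi\'nski and Hofman~\cite{CH25}
showed that inclusion and equivalence are \ackermann-complete for $k$-ambiguous
VASS with upward-closed acceptance conditions. The languages of these systems
were studied further by Czerwi\'nski and Orlikowski~\cite{CO25}. We know of no
proof of the upper bound for general $k$ other than the original one.

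\paragraph{Our contribution.}
We give a simpler proof of the two main theorems of~\cite{CH25}. In their
statements a VASS has an upward-closed set of final configurations, a
downward-VASS has a downward-closed one, and neither has
$\varepsilon$-transitions.

\begin{thm}\label{thm:complement}
Given $k \in \N$ and a $k$-ambiguous VASS $V$ over $\Sigma$, one can construct a
downward-VASS with the language $\Sigma^* \setminus L(V)$. The construction
takes time triply exponential in $|V|+k$.
\end{thm}

\begin{thm}\label{thm:inclusion}
Given $k \in \N$, a VASS $U$ and a $k$-ambiguous VASS $V$, deciding whether
$L(U) \subseteq L(V)$ is in \ackermann.
\end{thm}

The matching lower bound is proved in~\cite{CH25} by a short reduction, which we
do not revisit.

The original proof of Theorem~\ref{thm:complement} has three stages. First, the
control automaton is made $k$-ambiguous. Second, words and automata are
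decorated with a lookahead taken from a finite monoid, in order to bound the
number of all maximal runs, including those that get stuck. Third, $k$ copies of
the counters are distributed over the branches of the resulting tree of runs,
after which ill-formed decorations are filtered out and the decoration is
projected away.

Our main point is that the last two stages can be replaced by counting. View
runs as words over the set of transitions. The first stage then provides a
regular set of \emph{candidates} which contains all accepting runs and has at
most $k$ members over each input word. To certify that a word is rejected, we
exhibit $j$ different candidates that fail, and let a finite automaton confirm
that there are no more than $j$ candidates. This is
identity~\eqref{eq:main} below. The tree of runs is never explored, so its
dead branches do not matter. We also prove the first stage directly.
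In~\cite{CH25} it is derived from Rackoff's bound~\cite{Rac78} by a further
argument about the configurations with empty language, whereas Rackoff's
induction itself already gives the required statement. The only external result
we use is the upper bound for reachability, and only for
Theorem~\ref{thm:inclusion}.

The individual ingredients are not new. From~\cite{CH25} we take the threshold
abstraction and the idea of applying it to $k+1$ copies of the system
(Lemma~\ref{lem:candidates}), the freezing of counters at a disabled transition
(Lemma~\ref{lem:fail}), and the final reduction to reachability. The induction
in Lemma~\ref{lem:rackoff} is Rackoff's; a related semantics with thresholds and
$\omega$ appears in~\cite{GHPR13}. The product in Lemma~\ref{lem:copies} is the
usual one for testing ambiguity. Certifying a negative answer by listing a known
number of objects is familiar from the Immerman--Szelepcs\'enyi
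theorem~\cite{Imm88,Sze88}. For $k=1$ our identity is the case distinction used
by Cadilhac, Finkel and McKenzie~\cite{CFM13} to complement unambiguous
constrained automata.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:det} shows how to
recognise the sequences of transitions that are not accepting runs.
Section~\ref{sec:main} proves both theorems, and Section~\ref{sec:future}
mentions two remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notions.}
Let $\N_\omega = \N \cup \{\omega\}$, where $\omega > z$ and $\omega+z=\omega$
for every $z \in \Z$. The $h$-th entry of a vector $x$ is $x[h]$, and $\preceq$
is the coordinatewise order. For $M \ge 1$ and $x \in \N_\omega^d$, the
\emph{rounding} $[x]_M$ is obtained by replacing each entry of $x$ that is at
least $M$ by $\omega$. Rounding is monotone, and $x \preceq [x]_M$.

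\paragraph{Vector Addition Systems with States.}
A VASS of dimension $d$ is a tuple $V=(\Sigma,Q,T,c_I,F)$. Here $\Sigma$ is a
finite alphabet, $Q$ is a finite set of states,
$T \subseteq Q \times \Sigma \times \Z^d \times Q$ is a finite set of
transitions, $c_I \in Q \times \N^d$ is the initial configuration and
$F \subseteq Q \times \N^d$ is the set of final configurations. Elements of
$Q \times \N^d$ are \emph{configurations}, and elements of
$Q \times \N_\omega^d$ are \emph{$\omega$-configurations}. We write both as
$q(x)$. We put $[q(x)]_M = q([x]_M)$, and $p(x) \preceq q(y)$ if $p=q$ and
$x \preceq y$.

A transition $(p,a,v,q)$ has \emph{label} $a$ and \emph{effect} $v$. It is
\emph{enabled} in $r(x)$ if $r=p$ and $x+v \succeq 0$, and then firing it leads
to $q(x+v)$. Firing is monotone: a transition enabled in $c$ is enabled in every
$c' \succeq c$, and the two results are ordered in the same way. A \emph{run}
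from $c$ is a sequence of transitions that can be fired one after another
starting in $c$.

\paragraph{Upward and downward-closed sets.}
For a configuration $c$, the \emph{up-atom} $c\up$ consists of the
configurations above $c$. For an $\omega$-configuration $c$, the
\emph{down-atom} $c\down$ consists of the configurations below $c$. In both
cases $c$ is the \emph{generator} of the atom. As in~\cite{CH25}, $V$ is an
\emph{upward-VASS} if $F$ is given as a finite union of up-atoms, and a
\emph{downward-VASS} if $F$ is given as a finite union of down-atoms. An
unqualified VASS is an upward-VASS. Finite automata are the case $d=0$ of either
kind. The size $|V|$ is measured with numbers written in binary.

In an upward-VASS we call an $\omega$-configuration \emph{final} if it is above
some generator of $F$. The \emph{norm} of an upward-VASS is the least $N \ge 1$
that bounds the absolute values of all entries of effects and of generators
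of~$F$.

\paragraph{VASS languages.}
A run is \emph{accepting} if it leads from $c_I$ to $F$. It is \emph{over} the
word formed by its labels, and $L(V)$ is the set of words over which there is an
accepting run. The \emph{product} of two systems over $\Sigma$ runs them side by
side on the same word, with disjoint sets of counters, and accepts when both do.

\begin{prop}\label{prop:closure}
One can construct in polynomial time a downward-VASS for the intersection of the
languages of a downward-VASS and a finite automaton, and a downward-VASS for the
union of the languages of a list of downward-VASS.
\end{prop}

\begin{proof}
For the intersection take the product. For the union, equalise the dimensions by
adding counters that stay zero, take the disjoint union, and add a new initial
configuration $\iota(0)$. Whenever one of the systems has initial configuration
$p(x)$ and a transition $(p,a,v,q)$, add the transition $(\iota,a,x+v,q)$. Make
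$\iota(0)$ final if one of the systems accepts the empty word.
\end{proof}

\paragraph{Reachability problem for VASS.}
The class \ackermann\ is closed under complement and under elementary-time
reductions~\cite{Sch16}. We use the following result.

\begin{thm}[Leroux and Schmitz~\cite{LS19}]\label{thm:reach}
Given a VASS and two configurations, deciding whether some run leads from the
first to the second is in \ackermann.
\end{thm}

\section{Deterministic VASS}\label{sec:det}

From now on we fix a VASS $V=(\Sigma,Q,T,c_I,F)$ of dimension $d$ and norm $N$.
Let $A \subseteq T^*$ be the set of its accepting runs. Then $A$ is the language
of the deterministic VASS $\widehat V$ over the alphabet $T$, obtained from $V$
by replacing each transition $t=(p,a,v,q)$ with $(p,t,v,q)$. This language is
easy to complement.

\begin{lem}\label{lem:fail}
One can construct in exponential time a downward-VASS with the language
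$T^* \setminus A$.
\end{lem}

\begin{proof}
A sequence of transitions is outside $A$ if and only if, when fired from $c_I$,
it either ends outside $F$ or arrives at a transition that is not enabled. We
follow the sequence, and in the second case guess the offending transition and
freeze the counters.

The states are $Q \cup (Q \times T)$ and the initial configuration is $c_I$. The
transitions are those of $\widehat V$, together with
\[
\bigl(p,\,t,\,0,\,(p,t)\bigr) \quad\text{and}\quad
\bigl((p,t),\,t',\,0,\,(p,t)\bigr)
\qquad \text{for all } p \in Q \text{ and } t,t' \in T.
\]
We accept in $p(x)$ if $p(x)$ is not final in $V$, and in $(p,t)(x)$ if $t$ is
not enabled in $p(x)$. The language is $T^* \setminus A$ by the first sentence
of the proof.

It remains to list the down-atoms. Both acceptance conditions make sense for
$x \in \N_\omega^d$, and both are preserved when $x$ decreases. They are also
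preserved when $x$ is replaced by $[x]_N$, since they depend only on tests
$x[h] \ge b$ with $b \le N$. So in each state we can take as generators those
vectors in $\{0,\dots,N-1,\omega\}^d$ that satisfy the condition.
\end{proof}

\section{Boundedly-ambiguous VASS}\label{sec:main}

We begin by deriving the inclusion theorem from the complementation theorem.

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
Let $W$ be the downward-VASS that Theorem~\ref{thm:complement} gives for $V$.
The inclusion fails if and only if, for some atom $p(u)\up$ of $U$ and some atom
$q(z)\down$ of $W$, the product of $U$ and $W$ can reach a configuration
$(p,q)(x,y)$ with $x \succeq u$ and $y \preceq z$.

Add to the product a state $f$ and, for each such pair of atoms, a state $g$
entered from $(p,q)$ with zero effect; labels are now irrelevant. In $g$ put
loops that decrement any counter of $U$, decrement any counter $h$ of $W$ with
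$z[h]=\omega$, and increment any counter $h$ of $W$ with $z[h] \ne \omega$. Let
$z'$ be $z$ with $\omega$ replaced by $0$, and add a transition from $g$ to $f$
with effect $-(u,z')$. The loops can turn $(x,y)$ into $(u,z')$ exactly when
$x \succeq u$ and $y \preceq z$. Hence the inclusion fails if and only if $f(0)$
is reachable. The reduction is elementary, so Theorem~\ref{thm:reach} applies.
\end{proof}

We turn to Theorem~\ref{thm:complement}. Let $\lambda \colon T^* \to \Sigma^*$
replace every transition by its label. For $K \subseteq T^*$, $w \in \Sigma^*$
and $j \in \N$ define
\[
\#_K(w) = \bigl|\{\rho \in K \mid \lambda(\rho)=w\}\bigr|,
\qquad
K^{\ge j} = \{w \in \Sigma^* \mid \#_K(w) \ge j\}.
\]
Thus $L(V)=A^{\ge 1}$, and $V$ is $k$-ambiguous if and only if
$A^{\ge k+1}=\emptyset$. We need two lemmas, which are proved in
Sections~\ref{sec:copies} and~\ref{sec:candidates}.

\begin{lem}\label{lem:copies}
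Let $X$ be an upward-VASS, a downward-VASS or a finite automaton over $T$, and
let $j \in \N$. One can construct a system $X^j$ of the same kind over $\Sigma$
with $L(X^j)=L(X)^{\ge j}$, in time polynomial in
$(|V|+|X|)^{j+1} \cdot 2^{j^2}$.
\end{lem}

\begin{lem}\label{lem:candidates}
If $V$ is $k$-ambiguous, then one can construct, in time doubly exponential in
$|V|+k$, a finite automaton over $T$ whose language $R$ satisfies
$A \subseteq R$ and $R^{\ge k+1}=\emptyset$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
Let $R$ be the set of candidates given by Lemma~\ref{lem:candidates}, and let
$S=R \setminus A$ be the set of those that fail. We claim that
\begin{equation}\label{eq:main}
\Sigma^* \setminus L(V) \;=\; \bigcup_{j=0}^{k}
\bigl( S^{\ge j} \setminus R^{\ge j+1} \bigr).
\end{equation}
A word $w$ belongs to the right-hand side if and only if
$\#_R(w) \le j \le \#_S(w)$ for some $j \le k$. Since
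$\#_S(w) \le \#_R(w) \le k$, this is equivalent to $\#_S(w)=\#_R(w)$. Since $R$
is the disjoint union of $A$ and $S$, it is in turn equivalent to $\#_A(w)=0$,
that is, to $w \notin L(V)$.

By Lemma~\ref{lem:fail} and Proposition~\ref{prop:closure}, the set
$S = (T^* \setminus A) \cap R$ is the language of a downward-VASS. For each
$j \le k$, Lemma~\ref{lem:copies} now gives a downward-VASS for $S^{\ge j}$ and
a finite automaton for $R^{\ge j+1}$. All this takes doubly exponential time. We
complement these finite automata by the subset construction, at the cost of one
more exponential. Proposition~\ref{prop:closure} then yields a downward-VASS for
the right-hand side of~\eqref{eq:main}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:copies}}\label{sec:copies}

The system $X^j$ guesses $j$ words over $T$, runs a copy of $X$ on each, and
remembers which pairs of words have already differed.

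Let $P=\{(r,s) \mid 1 \le r < s \le j\}$. The states of $X^j$ are the tuples
$(q_1,\dots,q_j,E)$, where the $q_r$ are states of $X$ and $E \subseteq P$. Each
copy has its own counters, so a configuration is a tuple $(c_1,\dots,c_j,E)$ in
which the $c_r$ are configurations of $X$. For every $a \in \Sigma$, every
$E \subseteq P$, and all transitions $(p_r,t_r,v_r,q_r)$ of $X$ with
$\lambda(t_r)=a$, where $r=1,\dots,j$, there is a transition with label $a$ and
effect $(v_1,\dots,v_j)$
\[
\text{from } (p_1,\dots,p_j,E) \quad\text{to}\quad
\bigl(q_1,\dots,q_j,\ E \cup \{(r,s) \in P \mid t_r \ne t_s\}\bigr).
\]
Initially every copy is in the initial configuration of $X$ and $E=\emptyset$. A
configuration is final if every copy is in a final configuration and $E=P$. (For
$j=0$ this is a one-state automaton accepting $\Sigma^*$.)

The runs of $X^j$ over $w$ from the initial configuration are precisely those
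obtained by combining $j$ runs of $X$ from its initial configuration, over words
$\rho_1,\dots,\rho_j \in \lambda^{-1}(w)$. At the end, $E$ consists of the pairs
$(r,s) \in P$ with $\rho_r \ne \rho_s$. So $X^j$ accepts $w$ if and only if $X$
accepts $j$ pairwise different words of $\lambda^{-1}(w)$.

A product of up-atoms is an up-atom, and likewise for down-atoms, so $X^j$ is of
the same kind as $X$. States, transitions and atoms are listed by going through
$j$-tuples, letters and subsets of $P$, which gives the time bound. \qed

\subsection{Proof of Lemma~\ref{lem:candidates}}\label{sec:candidates}

The candidates will be the sequences that look like accepting runs when a
counter is ignored from the moment it reaches a threshold $M$.

\begin{defi}
Let $X$ be an upward-VASS and $M \ge 1$. The \emph{$M$-abstraction} $X_M$ is the
following finite automaton. Its states are the $\omega$-configurations of $X$
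whose finite entries are all below $M$. The initial state is $[c]_M$, where $c$
is the initial configuration of $X$. A state is accepting if it is final in $X$.
Whenever a transition of $X$ with label $a$ leads from a state $e$ of $X_M$ to
an $\omega$-configuration $e'$, the automaton has an $a$-transition from $e$
to~$[e']_M$.
\end{defi}

Firing and rounding are monotone, rounding never decreases a vector, and
anything above a final $\omega$-configuration is final. Induction on the length
of a word therefore gives two facts:
\begin{enumerate}
\item[(a)] $L(X) \subseteq L(X_M)$;
\item[(b)] if $e \preceq e'$ are states of $X_M$, then every word accepted from
$e$ is accepted from $e'$.
\end{enumerate}
For a large threshold the abstraction also preserves emptiness.

\begin{lem}\label{lem:rackoff}
Let $X$ be an upward-VASS with $n$ states, dimension $m$ and norm at most $N$,
and let $M=(2n^2N)^{(m+1)!}$. If $L(X)=\emptyset$, then $L(X_M)=\emptyset$.
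\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:candidates}]
The VASS $X=\widehat V^{\,k+1}$ has the language $A^{\ge k+1}=\emptyset$. Let
$M$ be the threshold of Lemma~\ref{lem:rackoff} for $X$, and put
$R=L(\widehat V_M)$. Then $A \subseteq R$ by~(a).

The finite automata $(\widehat V_M)^{k+1}$ and $(\widehat V^{\,k+1})_M$ are the
same. Indeed, in both of them a state consists of $k+1$ states of $\widehat V_M$
and a set $E$. The set $E$ is updated by the same rule in both, while firing,
rounding and comparison with a generator are done separately in each coordinate,
hence separately in each copy. By Lemmas~\ref{lem:copies} and~\ref{lem:rackoff},
\[
R^{\ge k+1} = L\bigl((\widehat V_M)^{k+1}\bigr)
            = L\bigl((\widehat V^{\,k+1})_M\bigr) = \emptyset .
\]
Finally, $X$ has at most $|Q|^{k+1}2^{(k+1)^2}$ states, dimension $(k+1)d$ and
norm at most $N$. So $M$ is at most doubly exponential in $|V|+k$, and so is the
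time needed to build $\widehat V_M$, which has $|Q|(M+1)^d$ states.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rackoff}]
Put $\ell_0=n$ and $\ell_i=n(N\ell_{i-1})^i+\ell_{i-1}$ for $i \ge 1$. With
$\gamma=2nN$ we have $\gamma\ell_i \le (\gamma\ell_{i-1})^{i+1}$, and so
$N\ell_i \le \gamma\ell_i \le (\gamma n)^{(i+1)!} \le M$ for all $i \le m$. We
prove the following statement by induction on $i$. The lemma is its case $i=m$,
with $c$ the initial configuration.
\begin{quote}
Let $c$ be an $\omega$-configuration with exactly $i$ finite entries. If $X_M$
accepts some word from $[c]_M$, then $X$ has a run of length less than $\ell_i$
from $c$ to a final $\omega$-configuration.
\end{quote}
For $i=0$ rounding changes nothing, so the accepting path of $X_M$ comes from a
run of $X$. Removing its cycles leaves fewer than $n$ steps.

Let $i \ge 1$ and $B=N\ell_{i-1} \le M$. Call an $\omega$-configuration
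\emph{small} if all its finite entries are below $B$. Take an accepting path of
$X_M$ from $[c]_M$, and fire the underlying transitions in $X$ starting from
$c$. Stop at the first $\omega$-configuration that is not small, or at the end
of the path if there is none, and let $c'$ be the $\omega$-configuration
reached. Rounding does not change small $\omega$-configurations, so the run and
the path agree before $c'$. In particular all the transitions we fire are
enabled, and when the run is in $c'$ the path is in $[c']_M$. Thus $X_M$ accepts
some word from $[c']_M$, and $c'$ is final if it is small.

The $\omega$-configurations before $c'$ are small and have the same $i$ finite
coordinates, so at most $nB^i$ of them are distinct. Removing cycles, we get a
run from $c$ to $c'$ of length at most $nB^i<\ell_i$. If $c'$ is small, we are
done.

Otherwise $c'$ has a finite entry at least $B$, say in coordinate $h$. Let $c''$
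be $c'$ with this entry replaced by $\omega$. By~(b), $X_M$ accepts some word
from $[c'']_M$. The induction hypothesis gives a run of length less than
$\ell_{i-1}$ from $c''$ to a final $\omega$-configuration. Fire the same
transitions from $c'$. Coordinate $h$ never drops below $B-N(\ell_{i-1}-1)=N$,
and the other coordinates behave as before. So this is again a run, and it ends
in a final $\omega$-configuration because the entries of generators are at most
$N$. Together with the run from $c$ to $c'$, it has length less than
$nB^i+\ell_{i-1}=\ell_i$.
\end{proof}

\section{Future research}\label{sec:future}

\paragraph{Other acceptance conditions.}
It is asked in~\cite{CH25} whether the results extend to VASS accepting by a
single configuration. Identity~\eqref{eq:main} holds for any acceptance
condition, once a set of candidates is available. Our construction of that set
does not carry over, as a counter replaced by $\omega$ cannot be compared with
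an exact target value. One may ask for which other acceptance conditions, and
which other infinite-state systems, a regular set of candidates exists.

\paragraph{Size of the complement.}
Two of the three exponentials in Theorem~\ref{thm:complement} come from the
threshold $M$, and the third from the subset construction. We do not know
whether the third one is necessary.

\end{document}
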